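\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
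\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Discrete Whittaker processes and Brownian bridges]{Discrete Whittaker processes and Brownian bridges in compact Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every reduced irreducible root system carries a discrete Whittaker process, a Markov chain on the positive cone of the root lattice built from the Toda lattice. For all root systems, we determine the law of the time this chain takes to come down from infinity to the origin. It is the law of $\max_s\|\ad B_s|_{\fp}\|^2$, where $\fk\oplus\fp$ is the decomposition of the Langlands dual Lie algebra under its Chevalley involution and $B$ is a Brownian bridge in $\fk$. The proof computes, in two ways, the trace of the Chevalley involution on a module for a possibly twisted affine Lie algebra. In large rank we obtain the Tracy--Widom limit laws $F_1$, $F_1^2$, $F_2$ and $F_2$ for the series $A$, $B$, $C$ and $D$.
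\end{abstract}

\maketitle

\section{Introduction}

\subsection{Whittaker processes on a root lattice}

Let $\Phi$ be a reduced irreducible root system in a Euclidean space $E$, with simple roots $\alpha_1,\ldots,\alpha_r$, scaled so that the shortest roots have squared length $2$. Let $Q$ be the root lattice and $Q_+$ the set of $\beta=\sum_i n_i\alpha_i$ with all $n_i\in\Z_+$. We write $\hgt\beta=\sum_i n_i$, and $\gamma\le\beta$ if $\beta-\gamma\in Q_+$. Define $a(\beta)$ by $a(0)=1$, $a=0$ outside $Q_+$, and
\begin{equation}\label{rec}
\tfrac12|\beta|^2a(\beta)=\sum_{i=1}^r a(\beta-\alpha_i).
\end{equation}
Then $\sum_\beta a(\beta)e^{(\beta,x)}$ is annihilated by the Toda Hamiltonian $-\frac12\nabla^2+\sum_ie^{(\alpha_i,x)}$. It is the fundamental Whittaker function of index zero~\cite{h}.

The {\em discrete Whittaker process} of type $\Phi$ is the continuous time Markov chain on $Q_+$ which jumps from $\beta$ to $\beta-\alpha_i$ at rate $a(\beta-\alpha_i)/a(\beta)$. By \eqref{rec} it leaves $\beta$ at total rate $|\beta|^2/2$. We denote by $\P_\beta$ its law when started at $\beta$, and by $T$ the time at which it is absorbed at $0$.

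These chains were introduced by O'Connell~\cite{oc} in types $A_r$, $B_r$ and $G_2$. (In type $B_r$ our chain runs at twice the speed of his.) He showed that in types $A_r$ and $B_r$ they describe the boundary values of a growth process on reverse plane partitions, of staircase and shifted staircase shape respectively. In that picture, $T$ is the first time at which the whole array is zero.

\subsection{Absorption times and Brownian bridges}

Let $\fu$ be the compact simple Lie algebra whose root system is the dual system $\Phi^\vee$. Equip it with the invariant inner product for which the long roots have squared length $2$. Write $\fu=\fk\oplus\fp$ for the $\pm1$ eigenspaces of a Chevalley involution. Thus $\fk$ is the maximal compact subalgebra of the corresponding split real form. For $X\in\fk$, let $\|X\|_\fp$ be the operator norm of $\ad X$ acting on $\fp$. Our main result is the following.

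\begin{thm}\label{main}
As all the coordinates of $\beta$ tend to $+\infty$, the law of $T$ under $\P_\beta$ converges. If $T_\Phi$ has the limiting law, then
$$T_\Phi\ \stackrel{d}{=}\ \max_{0\le s\le1}\|B_s\|_\fp^2,$$
where $B$ is a standard Brownian bridge in $\fk$, from $0$ to $0$.
\end{thm}

An explicit series for the distribution function is given in Theorem~\ref{series}.

To give some examples, let $x_n(s)$ be the operator norm of an $n\times n$ real antisymmetric matrix with independent standard Brownian bridges above the diagonal. This is the top path among $N$ non-intersecting reflected bridges if $n=2N$, and among $N$ non-intersecting excursions if $n=2N+1$. Let $\tilde x_n$ be a second such family, independent of the first. Let $y_r(s)$ be the largest absolute value among $r$ non-intersecting Brownian bridges. Then Theorem~\ref{main} reads as follows.
$$\renewcommand{\arraystretch}{1.25}
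\begin{array}{c|c|c}
\Phi&\fk&T_\Phi\\ \hline
A_r&\so(r+1)&2\max x_{r+1}^2\\
B_r&\fu(r)&2\max y_r^2\\
C_r&\so(r)\oplus\so(r+1)&\max\,(x_r+\tilde x_{r+1})^2\\
D_r&\so(r)\oplus\so(r)&\max\,(x_r+\tilde x_r)^2\\
G_2&\so(3)\oplus\so(3)&\frac12\max\,(\sqrt3\,x_3+\tilde x_3)^2
\end{array}$$
For $F_4$, $E_6$, $E_7$ and $E_8$, the algebra $\fk$ is $\mathfrak{sp}(3)\oplus\mathfrak{su}(2)$, $\mathfrak{sp}(4)$, $\mathfrak{su}(8)$ and $\so(16)$ respectively.

In type $A$, $T_\Phi$ is the absorption time under the entrance law of \cite[Theorem 2.3]{oc}. Its law was computed for $r\le2$ in \cite[Section 4]{oc}, and the Brownian interpretation of those two laws is classical~\cite{bpy}. The first row of the table is Conjecture~1.1 of \cite{oc26}, where it is supported by formal spectral expansions for $r\le4$. For the other root systems we know of no earlier result or conjecture on the law of $T_\Phi$.

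\subsection{Tracy--Widom limits}

A stated motivation of \cite{oc26} is to decide whether these processes lie in the KPZ universality class. The next result gives the fluctuations of the absorption time for each of the four classical series. Let $F_1$ and $F_2$ be the GOE and GUE Tracy--Widom distribution functions.

\begin{thm}\label{tw}
For each $x\in\R$, as $r\to\infty$,
\begin{align*}
\P\big(T_{A_r}\le 2r+(2r)^{1/3}x\big)&\to F_1(x),&
\P\big(T_{C_r}\le 4r+2^{4/3}r^{1/3}x\big)&\to F_2(x),\\
\P\big(T_{B_r}\le 2r+(2r)^{1/3}x\big)&\to F_1(x)^2,&
\P\big(T_{D_r}\le 4r+2^{4/3}r^{1/3}x\big)&\to F_2(x).
\end{align*}
Moreover, for every $r\ge2$, $T_{B_r}$ has the same law as the maximum of independent copies of $T_{A_r}$ and $T_{A_{r-1}}$.
\end{thm}

The asymptotic analysis needed here is due to Liechty~\cite{li}. The type $A$ limit is \cite[Conjecture 1.2]{oc26}, with the scale $(2r)^{1/3}$ in place of the $r^{1/3}$ written there. The type $B$ limit applies to the half-space growth model of \cite[Section 6.1]{oc}.

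\subsection{Fermionic sums}

We do not use spectral expansions. Instead we approximate the process by a discrete time chain, for which the probability of absorption within $k$ steps is a normalised fermionic sum. We evaluate this sum in Theorem~\ref{ag}, by an identity of Andrews--Gordon type which holds for every root system. The idea is that the sum is a trace, namely that of the Chevalley involution on the vacuum module of level $2k+1$ for an affine Lie algebra. When $\Phi$ is not simply laced, the affine algebra is twisted. The same trace can be computed from a Weyl--Kac formula. In the limit, this becomes the heat kernel of an alcove, evaluated at the point which represents the Chevalley involution.

The sums in question are the characters of the principal subspaces of Feigin and Stoyanovsky~\cite{fs}. They were related to the difference Toda lattice in~\cite{ffjmm}. In type $A_r$ they have been identified with characters of other affine algebras and superalgebras, by Stoyanovsky~\cite{sto} for even $r$, and by Creutzig and Garner for odd $r$ following a conjecture of Warnaar and Zudilin~\cite{wz}; see the survey in \cite[Section 2]{sw}. Our argument is different. It relies on the character formulas of \cite{bkp,ot}, and on Georgiev's device~\cite{geo} of isolating one component in a tensor product of level one modules. The link between affine characters and heat kernels goes back to Frenkel~\cite{fr}; see \cite{we} for the twisted case.

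\subsection{Outline of the paper}

Section~\ref{prel} collects what we need about the Chevalley involution. In Section~\ref{sag} we prove the $q$-series identity, and in Section~\ref{sabs} we deduce the distribution function of $T_\Phi$. In Section~\ref{sbb} we identify it with that of the Brownian functional. The last section treats the classical series. Throughout, $c$ and $C$ denote non-zero constants which depend only on $\Phi$ and may change from line to line.

\section{Root systems and the Chevalley involution}\label{prel}

Let $W$ be the Weyl group, $h$ the Coxeter number, $P$ the weight lattice and $P^\vee$ the lattice dual to $Q$. Let $\rho$ and $\rho^\vee$ be the half sums of the positive roots and coroots, so that $\hgt\beta=(\beta,\rho^\vee)$. Set $d_\alpha=|\alpha|^2/2$ and $d_i=d_{\alpha_i}$.

Let $\sigma=-w_0$, where $w_0$ is the longest element of $W$. This permutes the simple roots, and is trivial unless $\Phi$ is of type $A_r$ ($r\ge2$), $D_{2n+1}$ or $E_6$. Let $\ft\subset E$ be its fixed subspace, $m=\dim\ft$ and $Q^\sigma=Q\cap\ft$. Let $\Xi\subset\ft$ be the lattice dual to $Q^\sigma$, which is the orthogonal projection of $P^\vee$.

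The centraliser $W^\sigma$ of $\sigma$ in $W$ acts on $\ft$ as the Weyl group of a reduced root system $R\subset Q^\sigma$. The simple roots of $R$ are the sums of the $\alpha_i$ over the orbits of $\sigma$, the sum being doubled if the orbit consists of two adjacent nodes. Its simple coroots are the projections of the $\alpha_i^\vee$. Hence its weight lattice is $P\cap\ft$ and its half sum of positive roots is $\rho$. If $\sigma=1$ then $R=\Phi$. For $\nu,y\in\ft$, set
$$A(\nu,y)=A(y,\nu)=\sum_{w\in W^\sigma}\det(w|_\ft)\,e^{2\pi\ii(w\nu,y)}.$$
By Weyl's denominator formula,
\begin{equation}\label{den}
A(\rho,y)=\prod_{\alpha\in R_+}2\ii\sin\pi(\alpha,y).
\end{equation}
Let $R_0$ be the subsystem of $R$ formed by the roots $\alpha$ for which $(\alpha,\rho^\vee)$ is even. Define
\begin{equation}\label{DG}
\Delta(\zeta)=\prod_{\alpha\in R_0\cap R_+}(\alpha,\zeta),\qquad n_0=\deg\Delta,\qquad\Gamma=\tfrac12\rho^\vee+\Xi .
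\end{equation}

We will use the twining character formula \cite{fss,frs}. Consider a Kac--Moody algebra of finite or affine type, with Weyl group $\mathcal W$, Weyl vector $\varrho$, negative nilpotent subalgebra $\fn_-$ and a diagram automorphism $\sigma$. Let $\lambda$ be a $\sigma$-invariant dominant integral weight, and let $\sigma$ act on $L(\lambda)$ fixing the highest weight vector. Then, for $\sigma$-invariant $H$ in the Cartan subalgebra, and as formal series in the affine case,
\begin{equation}\label{twin}
\tr\big(\sigma e^H\,|\,L(\lambda)\big)\det\big(1-\sigma e^H\,|\,\fn_-\big)=\sum_{w\in\mathcal W^\sigma}\sgn(w)\,e^{\langle w(\lambda+\varrho)-\varrho,H\rangle}.
\end{equation}
Here $\sgn$ is the sign character of the Coxeter group $\mathcal W^\sigma$. The determinant is the reciprocal of the corresponding trace on the Verma module of highest weight zero. For $\sigma=1$ this is the Weyl--Kac formula.

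Let $\g$ be the complex simple Lie algebra with root system $\Phi$, and let $\sigma$ also denote its diagram automorphism. For $y\in E$, let $\omega(y)$ be the automorphism which acts on the root space of $\alpha$ by $e^{2\pi\ii(\alpha,y)}$. The following facts are classical; see \cite[Chapters IX, X]{hel}, \cite[Chapter 8]{kac} and \cite{we}. Conjugacy is under the adjoint group.
\begin{itemize}
\item[(a)] An automorphism of order at most two has a fixed subalgebra of dimension at least $|\Phi_+|$. Equality holds exactly for the conjugates of the Chevalley involution.
\item[(b)] The Chevalley involution is conjugate to $\sigma\omega(\rho^\vee/2)$.
\item[(c)] For $y,y'\in\ft$, the automorphisms $\sigma\omega(y)$ and $\sigma\omega(y')$ are conjugate if and only if $y'\in W^\sigma(y+\Xi)$.
\end{itemize}

\begin{lem}\label{fix}
{\rm(i)} For $y\in\ft$, the fixed subalgebra of $\sigma\omega(y)$ has dimension
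$$m+2\,\#\{\alpha\in R_+:(\alpha,y)\in\Z\}.$$
{\rm(ii)} We have $m+2n_0=|\Phi_+|$. For $\nu\in P^\vee\cap\ft$, the number of $\alpha\in R_+$ with $(\alpha,\nu)$ even is at least $n_0$, with equality if and only if $\nu/2\in W^\sigma\Gamma$.
\end{lem}

\begin{proof}
The fixed part of the Cartan subalgebra has dimension $m$. The fixed parts of $\fn_+$ and $\fn_-$ are dual to each other. The dimension of the latter is the order of vanishing at $s=0$ of $\det(1-\sigma\omega(y+s\rho^\vee)\,|\,\fn_-)$, because $\ad\rho^\vee$ commutes with $\sigma\omega(y)$ and is invertible on $\fn_-$. By \eqref{twin} with $\lambda=0$, this determinant is an exponential times $A(\rho,y+s\rho^\vee)$, so (i) follows from \eqref{den}.

For (ii), note that $\sigma\omega(\nu/2)$ has order at most two, and combine (i) with (a), (b) and (c).
\end{proof}

\section{A fermionic sum for each root system}\label{sag}

Write $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$. For $\beta=\sum_in_i\alpha_i\in Q_+$, set $(q)_\beta=\prod_i(q^{d_i};q^{d_i})_{n_i}$. Define
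$$Z_k(q)=\sum_{\beta_1\ge\cdots\ge\beta_k\ge0}\ \prod_{a=1}^k\frac{q^{|\beta_a|^2/2}}{(q)_{\beta_a-\beta_{a+1}}},$$
where $\beta_a\in Q$ and $\beta_{k+1}=0$. For $\nu\in P\cap\ft$, the ratio $A(\nu,y)/A(\rho,y)$ is zero or, up to sign, an irreducible character for $R$. It is therefore a trigonometric polynomial in $y$, bounded by a polynomial in $|\nu|$. Denote its value at $y=\rho^\vee/2$ by $S(\nu)$.

\begin{thm}\label{ag}
Let $k\ge1$, $p=2k+h+1$ and $0<q<1$. Then
\begin{equation}\label{eag}
Z_k(q)\prod_{\alpha\in\Phi_+}(q^{d_\alpha};q^{d_\alpha})_\infty=\sum_{\gamma\in Q^\sigma}S(\rho+p\gamma)\,q^{p|\gamma|^2/4+(\rho,\gamma)/2}.
\end{equation}
\end{thm}

For example, in type $A_1$ the right hand side is $\sum_j(-1)^jq^{j(pj+1)/2}$, and we recover an identity of Andrews~\cite{and}. In type $G_2$ with $k=1$, both sides begin $1-6q^2+O(q^4)$.

\subsection{Affine Lie algebras}

Let $\hg$ be the untwisted affine algebra of $\g$ if $\Phi$ is simply laced. For $\Phi=B_r$, $C_r$, $F_4$, $G_2$, let it be of type $D_{r+1}^{(2)}$, $A_{2r-1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$ respectively. In all cases the following holds \cite[Chapters 6--8]{kac}. The real roots are $\alpha+n\delta$ with $\alpha\in\Phi$ and $n\in d_\alpha\Z$. The imaginary root $n\delta$ has multiplicity $\#\{i:d_i\mid n\}$. The Weyl group is $W\ltimes Q$ and the dual Coxeter number is $h$.

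Let $\hg_n$ be the part of $\hg$ on which the coefficient of $\delta$ is $n$. Put $\ell=2k+1$ and $L=L(\ell\Lambda_0)$. A vector of weight $\ell\Lambda_0+\beta-n\delta$ has {\em degree} $n$, and $x^D$ multiplies it by $x^n$. Similarly, $x^D$ acts on $\hg_{-n}$ by $x^n$.

The algebra $\hg$ is built from loops in a simply laced algebra, twisted by a diagram automorphism. The Chevalley involution of that algebra commutes with the twist, so it defines an involution $\theta$ of $\hg$. This preserves each $\hg_n$ and restricts to the Chevalley involution of $\g$. It exchanges the root spaces of $\pm\alpha+n\delta$ and equals $-1$ on the imaginary root spaces. It also acts on the vacuum module of each level, fixing the highest weight vector.

We need two known results. The first is the vertex operator construction of $V=L(\Lambda_0)$ \cite{fk,lep}; see \cite[Section 2]{ot} for an account covering all our cases. There is a basis $h_i(n)$, $0\ne n\in d_i\Z$, of the imaginary root spaces, such that
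$$V=\bigoplus_{\beta\in Q}\F v_\beta,\qquad\F=\C[h_i(-n):\ 1\le i\le r,\ n\in d_i\N].$$
Each summand is a free $\F$-module, and $v_\beta$ has $\g$-weight $\beta$ and degree $|\beta|^2/2$. The generating series $e_i^\pm(z)=\sum_ne_i^\pm(n)z^{-n}$ of suitable root vectors for $\pm\alpha_i+n\delta$ act by
\begin{equation}\label{vo}
e_i^\pm(z)=\exp\Big(\pm\sum_{n\in d_i\N}h_i(-n)\frac{z^n}n\Big)\exp\Big(\mp\sum_{n\in d_i\N}h_i(n)\frac{z^{-n}}n\Big)U_i^\pm(z).
\end{equation}
Here $U_i^\pm(z)$ commutes with $\F$ and sends $v_\beta$ to a non-zero multiple of $z^{d_i\pm(\beta,\alpha_i)}v_{\beta\pm\alpha_i}$. For a fixed $i$ and sign, the coefficients of $e_i^\pm(z)$ commute with each other, and $e_i^\pm(z)^2=0$ on $V$.

The second is the fermionic character formula
\begin{equation}\label{kns}
\tr(x^D\,|\,L)=\prod_{i=1}^r\frac1{(x^{d_i};x^{d_i})_\infty}\sum_{\beta_1\ge\cdots\ge\beta_\ell}\frac{x^{(|\beta_1|^2+\cdots+|\beta_\ell|^2)/2}}{\prod_{a=1}^{\ell-1}(x)_{\beta_a-\beta_{a+1}}},
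\end{equation}
where the $\beta_a$ range over $Q$, with no sign condition on $\beta_\ell$. This is proved by Butorac, Ko\v zi\'c and Primc~\cite{bkp} in the untwisted case and by Okado and Takenaka~\cite{ot} in the twisted case. In their terms, $\beta_\ell$ is the lattice translation, and the coefficient of $\alpha_i$ in $\beta_a-\beta_{a+1}$ counts the quasi-particles of colour $i$ and charge $a$.

\subsection{The trace of the Chevalley involution}

The sum \eqref{kns} has the symmetry
$$\bb=(\beta_1,\ldots,\beta_\ell)\ \mapsto\ \bb^*=(-\beta_\ell,\ldots,-\beta_1),$$
and the fixed points are the terms of $Z_k$. We will show that this symmetry is induced by $\theta$.

\begin{prop}\label{trace}
We have
$$\tr(\theta x^D\,|\,L)=Z_k(x^2)\prod_{i=1}^r\frac1{(-x^{d_i};x^{d_i})_\infty}.$$
\end{prop}

\begin{proof}
For $\bb\in Q^\ell$, let $v_{\bb}=v_{\beta_1}\otimes\cdots\otimes v_{\beta_\ell}$. We realise $L$ as the submodule of $V^{\otimes\ell}$ generated by $v_{\mathbf 0}$. A superscript $(s)$ indicates an operator acting on the $s$-th factor. Assign to the summand $\F^{\otimes\ell}v_{\bb}$ the {\em tilt}
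$$\sum_{s=1}^\ell(k+1-s)\hgt\beta_s .$$
Let $\Theta$ be $\theta^{\otimes\ell}$ followed by the reversal of the tensor factors. The reversal commutes with $\hg$ and fixes $v_{\mathbf 0}$, so $\Theta$ restricts to $\theta$ on $L$. Also, $\Theta$ maps the summand of $\bb$ to that of $\bb^*$, which has the same tilt.

Let $\gr L\subset V^{\otimes\ell}$ be the span of the components of highest tilt of those vectors of $L$ which are homogeneous in degree. This is the associated graded space of a $\Theta$-stable filtration of $L$, which is finite in each degree. Hence $x^D$ and $\Theta x^D$ have the same traces on $\gr L$ as on $L$.

We now determine $\gr L$. On $V^{\otimes\ell}$ we have
$$e_i^\pm(z)^a=a!\sum_{|I|=a}\ \prod_{s\in I}e_i^\pm(z)^{(s)},$$
and the coefficients of this series preserve $L$. For the plus sign, the term which raises the tilt the most is the one with $I=\{1,\ldots,a\}$. Applying this term to the top component of $u\in L$ gives either zero or the top component of a vector in $L$. It follows that $\gr L$ is stable under the coefficients of
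$$X_{i,a}(z)=\prod_{s=1}^ae_i^+(z)^{(s)}\quad(1\le a\le\ell),\qquad Y_i(z)=\prod_{s=1}^\ell e_i^-(z)^{(s)}.$$
It is also stable under the algebra $\F_0$ generated by the elements $g_{i,\ell,n}=\sum_sh_i(-n)^{(s)}$. For $1\le a<\ell$ and $n\in d_i\N$, set
$$g_{i,a,n}=\sum_{s=1}^ah_i(-n)^{(s)}-\frac a\ell\,g_{i,\ell,n},\qquad G_{i,a}(z)=\exp\Big(\sum_{n\in d_i\N}g_{i,a,n}\frac{z^n}n\Big).$$
The $g_{i,a,n}$ with $1\le a\le\ell$ are free generators of the polynomial algebra $\F^{\otimes\ell}$. Let $\mathcal G_{i,a}^j$ be the span of the coefficients of $G_{i,a}(z_1)\cdots G_{i,a}(z_j)$. The coefficients of $z^n$, $n\in d_i\N$, in $G_{i,a}(z)$ are algebraically independent, and $\mathcal G^j_{i,a}$ is spanned by the products of at most $j$ of them. Its graded dimension is therefore $1/(x^{d_i};x^{d_i})_j$.

Let $\beta_1\ge\cdots\ge\beta_\ell$. Write $\beta_a-\beta_{a+1}=\sum_ij_{i,a}\alpha_i$ for $a<\ell$, and $\beta_\ell=\sum_ij_{i,\ell}\alpha_i$. We claim that $\gr L$ contains
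$$M_{\bb}=\F_0\cdot\prod_{i=1}^r\prod_{a=1}^{\ell-1}\mathcal G_{i,a}^{j_{i,a}}\cdot v_{\bb}.$$
To see this, apply to $v_{\mathbf 0}$ a product of $j_{i,a}$ copies of $X_{i,a}$ for each $i$ and $a<\ell$, together with $|j_{i,\ell}|$ copies of $X_{i,\ell}$ or $Y_i$, according to the sign of $j_{i,\ell}$. Use a separate variable $z_1,z_2,\ldots$ for each factor, from left to right. Moving the annihilation operators in \eqref{vo} to the right, we obtain
$$\phi(z)\,K(z)\,G(z)\,v_{\bb}.$$
Here $G(z)$ is the product of the series $G_{i,a}$, one for each factor $X_{i,a}$ with $a<\ell$. The series $K(z)$ has coefficients in $\F_0$ and constant term $1$. The scalar $\phi(z)$ is a Laurent monomial times a power series in $z_2/z_1,z_3/z_2,\ldots$ with non-zero constant term.

Let $\xi$ be a linear functional on $V^{\otimes\ell}$ which is supported in a single degree and vanishes on $\gr L$. Then $\xi(K(z)G(z)v_{\bb})$ is a polynomial whose product with $\phi(z)$ is zero, so it is zero. Thus the coefficients of $K(z)G(z)v_{\bb}$ lie in $\gr L$. Multiplying by $K(z)^{-1}$ and then by $\F_0$ proves the claim.

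The spaces $M_{\bb}$ lie in different summands of $V^{\otimes\ell}$, and their graded dimensions are exactly the terms of \eqref{kns}. Therefore
$$\gr L=\bigoplus_{\beta_1\ge\cdots\ge\beta_\ell}M_{\bb}.$$

It remains to compute the trace of $\Theta$. Conjugation by $\Theta$ sends $g_{i,\ell,n}$ to $-g_{i,\ell,n}$, and sends $g_{i,a,n}$ to $g_{i,\ell-a,n}$ for $a<\ell$. Also $\theta v_\beta=c_\beta v_{-\beta}$, where $c_\beta c_{-\beta}=1$ and $c_0=1$. Hence $\Theta M_{\bb}=M_{\bb^*}$, and only the $\bb$ with $\bb=\bb^*$ contribute to the trace. These are
$$\bb=(\beta_1,\ldots,\beta_k,0,-\beta_k,\ldots,-\beta_1),\qquad\beta_1\ge\cdots\ge\beta_k\ge0 .$$
For such $\bb$, the vector $v_{\bb}$ is fixed by $\Theta$ and has degree $\sum_{a\le k}|\beta_a|^2$. The graded trace on $\F_0$ is $\prod_i(-x^{d_i};x^{d_i})_\infty^{-1}$. Since $\ell$ is odd, the remaining factors are exchanged in pairs $a\leftrightarrow\ell-a$, and each pair contributes $1/(x^{2d_i};x^{2d_i})_{j_{i,a}}$. Summing over $\bb$ gives the result.
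\end{proof}

\begin{proof}[Proof of Theorem~\ref{ag}]
Extend $\sigma$ to the diagram automorphism of $\hg$ which fixes the affine node. By fact (b), there is a $g$ in the simply connected group of $\g$ such that $g\theta g^{-1}$ agrees with $\sigma\omega(\rho^\vee/2)$ on $\g$. Both automorphisms preserve the grading. The spaces $\hg_{\pm1}$ are irreducible $\g$-modules, and together with $\g$ they generate the derived algebra of $\hg$. By Schur's lemma,
$$g\theta g^{-1}=\sigma\omega(\rho^\vee/2)\,\eta^D$$
for some scalar $\eta$, and squaring shows that $\eta=\pm1$. The same identity holds on $L$, since both sides fix the highest weight vector.

We apply \eqref{twin} to $L$. Here $\mathcal W^\sigma=W^\sigma\ltimes Q^\sigma$, and $\sgn$ is the determinant of the linear part on $\ft$. Translation by $\gamma$ sends $\ell\Lambda_0+\varrho=p\Lambda_0+\rho$ to
$$p\Lambda_0+\rho+p\gamma-\big(\tfrac12p|\gamma|^2+(\rho,\gamma)\big)\delta .$$
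Dividing by the finite part of the determinant, we obtain for $y\in\ft$
$$\tr\big(\sigma\omega(y)x^D\,|\,L\big)\prod_{n\ge1}\det\big(1-x^n\sigma\omega(y)\,|\,\hg_{-n}\big)=\sum_{\gamma\in Q^\sigma}\frac{A(\rho+p\gamma,y)}{A(\rho,y)}\,x^{p|\gamma|^2/2+(\rho,\gamma)}.$$
Put $y=\rho^\vee/2$ and replace $x$ by $\eta x$. On the left, $\sigma\omega(y)\eta^D$ may then be replaced by its conjugate $\theta$. From the action of $\theta$ on the root spaces,
$$\prod_{n\ge1}\det(1-x^n\theta\,|\,\hg_{-n})=\prod_{\alpha\in\Phi_+}(x^{2d_\alpha};x^{2d_\alpha})_\infty\prod_{i=1}^r(-x^{d_i};x^{d_i})_\infty .$$
Together with Proposition~\ref{trace}, this gives
$$Z_k(x^2)\prod_{\alpha\in\Phi_+}(x^{2d_\alpha};x^{2d_\alpha})_\infty=\sum_{\gamma\in Q^\sigma}S(\rho+p\gamma)\,(\eta x)^{p|\gamma|^2/2+(\rho,\gamma)}.$$
The left hand side is even in $x$, so $\eta$ may be dropped. Both sides converge for $|x|<1$, and we take $x=q^{1/2}$.
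\end{proof}

As $k\to\infty$, only the term $\gamma=0$ survives in \eqref{eag}. This recovers the known evaluation
\begin{equation}\label{zinf}
Z_\infty(q):=\lim_{k\to\infty}Z_k(q)=\prod_{\alpha\in\Phi_+}(q^{d_\alpha};q^{d_\alpha})_\infty^{-1}.
\end{equation}
The right hand side of \eqref{eag} is therefore $Z_k/Z_\infty$.

\section{The law of the absorption time}\label{sabs}

\subsection{A discrete time approximation}

Let $q=e^{-\eps}$ with $0<\eps<1$. Let $\mathcal B$ be the set of sequences $\bb=(\beta_1\ge\beta_2\ge\cdots)$ in $Q_+$ which are eventually zero. For $\beta\in Q_+$, set
$$f(\bb)=\prod_{a\ge1}\frac{q^{|\beta_a|^2/2}}{(q)_{\beta_a-\beta_{a+1}}},\qquad f_\beta(\bb)=\frac{f(\bb)}{(q)_{\beta-\beta_1}},\qquad J(\beta)=\sum_{\bb\in\mathcal B}f_\beta(\bb),$$
with the convention $1/(q)_\gamma=0$ for $\gamma\notin Q_+$. These sums are finite by \eqref{zinf}. Define the probability measures $\P^q_\infty=f/Z_\infty$ and $\P^q_\beta=f_\beta/J(\beta)$ on $\mathcal B$. We have $J(0)=1$, and summing over $\beta_1$ gives the fermionic recursion of~\cite{ffjmm},
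\begin{equation}\label{Jrec}
J(\beta)=\sum_{0\le\gamma\le\beta}\frac{q^{|\gamma|^2/2}}{(q)_{\beta-\gamma}}J(\gamma).
\end{equation}
Under each of these measures, $(\beta_a)$ is a Markov chain with transition probabilities
$$\Pi_q(\beta,\gamma)=\frac{q^{|\gamma|^2/2}J(\gamma)}{(q)_{\beta-\gamma}J(\beta)}.$$
Under $\P^q_\beta$ it is started from $\beta_0=\beta$. In type $A_1$ this is Fulman's chain~\cite{ful}. Note that
\begin{equation}\label{hold}
\Pi_q(\beta,\beta)=q^{|\beta|^2/2},\qquad\P^q_\infty(\beta_{k+1}=0)=Z_k/Z_\infty .
\end{equation}

\begin{lem}\label{chain}
{\rm(i)} If $\eps\to0$ and $k\eps\to t$, then $\P^q_\beta(\beta_k=0)\to\P_\beta(T\le t)$.

{\rm(ii)} If $\beta\le\beta'$, then $\P^q_\beta(\beta_k=0)\ge\P^q_{\beta'}(\beta_k=0)\ge\P^q_\infty(\beta_k=0)$.

{\rm(iii)} For $u>0$ and $n\ge1$,
$$\limsup_{\eps\to0}\ \P^q_\infty\big(\hgt\beta_{\lfloor u/\eps\rfloor}>n\big)\le\frac C{nu}.$$
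\end{lem}

\begin{proof}
(i) Move the term $\gamma=\beta$ of \eqref{Jrec} to the left. Induction on the height then gives
$$J(\beta)\sim a(\beta)\prod_i(d_i\eps^2)^{-n_i},\qquad\beta=\sum_in_i\alpha_i .$$
Indeed, the remaining term indexed by $\gamma$ has order $\eps^{-2\hgt\beta+\hgt(\beta-\gamma)}$. So the terms $\gamma=\beta-\alpha_i$ dominate, and they reproduce \eqref{rec}. It follows that
$$\Pi_q(\beta,\beta-\alpha_i)=\eps\,\frac{a(\beta-\alpha_i)}{a(\beta)}+o(\eps),$$
while all longer jumps have probability $O(\eps^2)$. The claim follows because only finitely many states lie below $\beta$.

(ii) The set $\mathcal B$ is a distributive lattice under coordinatewise minimum and maximum. Since $(\alpha_i,\alpha_j)\le0$ for $i\ne j$, the function $q^{|\gamma|^2/2}$ is log-supermodular in the coordinates of $\gamma$. The sequence $1/(q^d;q^d)_n$, extended by zero to $n<0$, is log-concave. So $1/(q^d;q^d)_{n-n'}$ is log-supermodular in $(n,n')$. Hence, for $\beta\le\beta'$,
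$$f_\beta(\bb)f_{\beta'}(\bb')\le f_\beta(\bb\wedge\bb')f_{\beta'}(\bb\vee\bb').$$
We apply the four functions theorem~\cite{ad} on finite sublattices and pass to the limit. For the down-set $U=\{\beta_k=0\}$, this gives $f_\beta(\mathcal B)f_{\beta'}(U)\le f_\beta(U)f_{\beta'}(\mathcal B)$, which is the first inequality. The second follows because $f_{\beta'}$ increases to a constant multiple of $f$ as $\beta'\to\infty$.

(iii) Choose $\kappa\in(0,1]$ such that $|\beta|^2/4\ge\kappa\sum_in_i^2$, and put $v=q^\kappa$. Then $(q^{d_i};q^{d_i})_n\ge(v;v)_n$. Using $Z_\infty\ge1$, and \eqref{zinf} in type $A_1$, we find
$$\E^q_\infty\exp\Big(\frac\eps4\sum_a|\beta_a|^2\Big)\le(v;v)_\infty^{-r}\le e^{C/\eps}.$$
So $\sum_a|\beta_a|^2\le C\eps^{-2}$ with probability at least $1-e^{-1/\eps}$. Heights do not increase along the chain, and $|\beta|^2/2\ge c(\hgt\beta)^2$. On this event the height after $\lceil\eps^{-1/2}\rceil$ steps is therefore at most $C\eps^{-3/4}$.

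By \eqref{hold}, the expected number of steps spent at height $j$ is at most
$$(1-e^{-c\eps j^2})^{-1}\le1+(c\eps j^2)^{-1}.$$
Thus the expected number of further steps needed to reach height $n$ or less is at most $C\eps^{-3/4}+C/(\eps n)$. Now apply Markov's inequality.
\end{proof}

\subsection{The scaling limit}

Recall $\Delta$ and $\Gamma$ from \eqref{DG}, and set
$$\Sigma(t)=t^{-|\Phi_+|/2}\sum_{\zeta\in\Gamma}\Delta(\zeta)^2e^{-2\pi^2|\zeta|^2/t}.$$

\begin{prop}\label{lim}
There is a constant $C_0$ such that $Z_k/Z_\infty\to C_0\Sigma(t)$ whenever $\eps\to0$ and $k\eps\to t>0$.
\end{prop}

\begin{proof}
Let $\tau=p\eps/2$, so that $\tau\to t$. For $y\in\ft$, define
$$\Psi(y)=\sum_{\gamma\in Q^\sigma}A(\rho+p\gamma,y)\,e^{-\tau|\gamma+\rho/p|^2/2}.$$
By Theorem~\ref{ag} and \eqref{zinf},
\begin{equation}\label{ZP}
\frac{Z_k}{Z_\infty}=e^{\eps|\rho|^2/4p}\lim_{y\to\rho^\vee/2}\frac{\Psi(y)}{A(\rho,y)}.
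\end{equation}
Expand $A$, substitute $\gamma\mapsto w^{-1}\gamma$ in the term indexed by $w$, and apply Poisson summation in $\gamma$. This gives
$$\Psi(y)=c\,\tau^{-m/2}\sum_{\xi\in\Xi}A(\rho,\xi/p)\,e^{-2\pi^2|\xi-py|^2/\tau}.$$

Put $y=\rho^\vee/2+u/p$ and $\xi=p\rho^\vee/2+\zeta$. We claim that $\zeta$ ranges over $\Gamma$. For odd $p$ this holds because $\rho^\vee\in\Xi$. If $p$ is even, then $h$ is odd and $\Phi=A_{2n}$. In that case all elements of $Q^\sigma$ have even height, so $\rho^\vee/2\in\Xi$ and the claim holds again.

By \eqref{den}, we have $A(\rho,\rho^\vee/2+v)=c\,\Delta(v)b(v)$, where
$$b(v)=\prod_{\alpha\in R_+\cap R_0}\frac{\sin\pi(\alpha,v)}{\pi(\alpha,v)}\prod_{\alpha\in R_+\setminus R_0}\cos\pi(\alpha,v).$$
Note that $|b|\le1=b(0)$. We obtain
$$\frac{\Psi(y)}{A(\rho,y)}=c\,\tau^{-m/2}\sum_{\zeta\in\Gamma}\frac{\Delta(\zeta)b(\zeta/p)}{\Delta(u)b(u/p)}\,e^{-2\pi^2|\zeta-u|^2/\tau}.$$

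Let $W_0$ be the Weyl group of $R_0$. It preserves the parity of heights, so it leaves $b$ invariant. It also preserves $\Gamma$, because $(\alpha,\rho^\vee/2)\in\Z$ and $\alpha^\vee\in\Xi$ for $\alpha\in R_0$. The polynomial $\Delta$ is skew under $W_0$. So we may antisymmetrise the exponential over $W_0$, and use the standard limit
$$\lim_{u\to0}\frac1{\Delta(u)}\sum_{w\in W_0}\det(w)\,e^{4\pi^2(w\zeta,u)/\tau}=c\,\tau^{-n_0}\Delta(\zeta).$$
The Gaussian factor justifies passing to the limit in the sum. Since $m+2n_0=|\Phi_+|$, \eqref{ZP} becomes
$$\frac{Z_k}{Z_\infty}=C_0\,e^{\eps|\rho|^2/4p}\,\tau^{-|\Phi_+|/2}\sum_{\zeta\in\Gamma}\Delta(\zeta)^2\,b(\zeta/p)\,e^{-2\pi^2|\zeta|^2/\tau}.$$
The result follows by dominated convergence, as $p\to\infty$.
\end{proof}

\begin{thm}\label{series}
For $t>0$, the probability $\P_\beta(T\le t)$ is non-increasing in $\beta$. As all the coordinates of $\beta$ tend to $+\infty$, it converges to
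$$\P(T_\Phi\le t)=C_0\,t^{-|\Phi_+|/2}\sum_{\zeta\in\Gamma}\Delta(\zeta)^2e^{-2\pi^2|\zeta|^2/t}.$$
The constant $C_0$ is determined by the fact that this tends to $1$ as $t\to\infty$.
\end{thm}

\begin{proof}
Monotonicity follows from parts (i) and (ii) of Lemma~\ref{chain}. Hence the limit exists and equals $F(t)=\inf_\beta\P_\beta(T\le t)$. The same two parts, with \eqref{hold} and Proposition~\ref{lim}, give $F(t)\ge C_0\Sigma(t)$.

For the reverse inequality, let $j=\lfloor u/\eps\rfloor$ and $k=\lfloor t/\eps\rfloor$. By the Markov property,
$$\P^q_\infty(\beta_{j+k}=0)\ge\P^q_\infty(\hgt\beta_j\le n)\min_{\hgt\beta\le n}\P^q_\beta(\beta_k=0).$$
Letting $\eps\to0$, we obtain $C_0\Sigma(t+u)\ge(1-C/(nu))F(t)$. Now let $n\to\infty$ and then $u\to0$.

Finally, each jump of the continuous time chain lowers the height by one, and the total rate at height $j$ is at least $cj^2$. So $\E_\beta T$ is bounded in $\beta$, and $F(t)\to1$ as $t\to\infty$.
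\end{proof}

\section{Brownian bridges and alcoves}\label{sbb}

Theorem~\ref{main} follows from Theorem~\ref{series} and the next proposition. The two constants agree because both distribution functions tend to $1$.

\begin{prop}\label{bridge}
For $t>0$, we have $\P\big(\max_{0\le s\le1}\|B_s\|_\fp^2<t\big)=C\,\Sigma(t)$.
\end{prop}

\begin{proof}
Identify a Cartan subalgebra of $\fu$ isometrically with $E$, so that $\ad u$ acts on the root space of $\alpha^\vee$ by $\ii(\alpha^\vee,u)$. The results of Section~\ref{prel} apply to $\Phi^\vee$, with the same $\sigma$, $\ft$ and $W^\sigma$, and with the roles of $\rho$ and $\rho^\vee$ exchanged. Let $R'$ be the root system which replaces $R$. Its weight lattice is $P^\vee\cap\ft$. By fact (b), we may take the Chevalley involution of $\fu$ to be
$$\vartheta=\sigma\exp(\pi\ad\rho).$$
Then $\dim\fk=|\Phi_+|$. Since $\rho$ is regular, $\ft$ is a Cartan subalgebra of $\fk$. Let $\mathcal C\subset\ft$ be the open Weyl chamber of $\fk$ containing $\rho$. Let $\Delta_\fk$ be the product of the positive roots of $\fk$, which has degree $n_0$ by Lemma~\ref{fix}(ii). Define
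$$\Omega=\{X\in\fk:\|X\|_\fp<1/2\},\qquad\A=\Omega\cap\mathcal C .$$
For $u\in\ft$, the norm $\|u\|_\fp$ is the maximum of $|\mu(u)|$ over the weights $\mu$ of $\fp$.

We first show that $\rho/2+\A$ is an alcove of $R'$. By Lemma~\ref{fix}(i), the point $\rho/2+u$ lies on a wall if and only if the fixed subalgebra of $\vartheta\exp(2\pi\ad u)$ is larger than $\ft$. This happens if and only if $\mu(u)\in\Z$ for some root $\mu$ of $\fk$, or $\mu(u)\in\Z+\frac12$ for some weight $\mu$ of $\fp$. Since $\fk=[\fp,\fp]$, every root of $\fk$ is a sum of two weights of $\fp$. So the positive roots of $\fk$ take values in $(0,1)$ on $\A$. Thus the convex open set $\rho/2+\A$ meets no wall, while its boundary is contained in the walls, as required.

Let $p^\Omega_s$ and $p^\A_s$ be the Dirichlet heat kernels of $\Omega$ and $\A$ for standard Brownian motion. The Dirichlet eigenfunctions of an alcove of $R'$ are the functions $A(\nu,\cdot)$, with $\nu$ a strictly dominant weight of $R'$, and they all have the same norm. Hence
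\begin{equation}\label{alc}
p_s^\A(u,u)=c\sum_{\nu\in P^\vee\cap\ft}\big|A(\nu,\rho/2+u)\big|^2e^{-2\pi^2s|\nu|^2}.
\end{equation}
The radial part of Brownian motion in $\fk$ is the Doob transform, by $\Delta_\fk$, of Brownian motion killed on leaving $\mathcal C$; see for example~\cite{gra}. Combining this with Weyl's integration formula, the average of $p_s^\Omega(u,\cdot)$ over the adjoint orbit of $v\in\A$ is
$$c\,\frac{p^\A_s(u,v)}{\Delta_\fk(u)\Delta_\fk(v)}.$$
Taking $u=v=\eta\rho$ and using the continuity of $p^\Omega_s$, we find
\begin{equation}\label{rad}
p^\Omega_s(0,0)=c\lim_{\eta\downarrow0}\eta^{-2n_0}\,p_s^\A(\eta\rho,\eta\rho).
\end{equation}

By the symmetry of $A$ and \eqref{den},
$$\big|A(\nu,(\tfrac12+\eta)\rho)\big|^2=\prod_{\alpha\in R_+}4\sin^2\big(\pi(\tfrac12+\eta)(\alpha,\nu)\big).$$
As $\eta\to0$, a factor with $(\alpha,\nu)$ odd tends to $4$, and a factor with $(\alpha,\nu)$ even is $4\pi^2\eta^2(\alpha,\nu)^2(1+o(1))$. By Lemma~\ref{fix}(ii) there are always at least $n_0$ even factors. So dominated convergence applies in \eqref{alc} and \eqref{rad}, and only the $\nu\in W^\sigma(2\Gamma)$ contribute to the limit.

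This set is a finite union of cosets of $2\Xi$. They are permuted transitively by $W^\sigma$, so they contribute equally. For $\nu\in2\Gamma$, the integer $(\alpha,\nu)$ is even precisely when $\alpha\in R_0$. Writing $\nu=2\zeta$, we conclude that
$$p^\Omega_s(0,0)=c\sum_{\zeta\in\Gamma}\Delta(\zeta)^2e^{-8\pi^2s|\zeta|^2}.$$
By Brownian scaling, the probability in the statement is the probability that a bridge of duration $s=1/(4t)$ stays in $\Omega$. This is $(2\pi s)^{|\Phi_+|/2}p_s^\Omega(0,0)=C\,\Sigma(t)$.
\end{proof}

\begin{rem}
The table in the introduction follows by evaluating the highest weights of $\fp$ on the radial part of $B$. The space $\fp$ consists of the traceless real symmetric matrices for $\Phi=A_r$, and of the complex symmetric $r\times r$ matrices for $\Phi=B_r$. For $\Phi=C_r$ and $D_r$ it is the tensor product of the two vector representations. For $G_2$ its complexification is $S^3\C^2\otimes\C^2$. In each case the highest weights have squared length $2$, which fixes the constants.
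\end{rem}

\section{The classical series}\label{scl}

We use the following results of Liechty~\cite{li}. Let $H_N=\max x_{2N+1}$ and $M_N=\max x_{2N}$. For $\xi\in\R^N$, write $\mathsf V(\xi)=\prod_{i<j}(\xi_i-\xi_j)$ and $\xi^2=(\xi_1^2,\ldots,\xi_N^2)$. By \cite[(1.15), (1.18)]{li}, up to factors depending only on $N$,
\begin{align}
\P(2H_N^2\le t)&\propto t^{-N(2N+1)/2}\sum_{\xi\in\Z^N}\mathsf V(\xi^2)^2\prod_i\xi_i^2\ e^{-\pi^2|\xi|^2/t},\label{HN}\\
\P(2M_N^2\le t)&\propto t^{-N(2N-1)/2}\sum_{\xi\in(\Z+1/2)^N}\mathsf V(\xi^2)^2\,e^{-\pi^2|\xi|^2/t}.\label{MN}
\end{align}
By \cite[Theorem 1.1]{li}, the distribution function of $2^{11/6}N^{1/6}(H_N-\sqrt{2N})$ converges to $F_1$, and the same holds for $M_N$. Finally, let $\varphi_a(\xi)=\mathsf V(\xi)^2e^{-\pi^2a|\xi|^2/2N}$. Then \cite[Theorem 1.3]{li} is a free energy estimate which implies that, for fixed $\kappa\in[-\frac12,\frac12]$,
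\begin{equation}\label{gue}
\frac{\sum_{\xi\in(\Z+\kappa)^N}\varphi_a(\xi)}{\int_{\R^N}\varphi_a(\xi)\,d\xi}\to F_2(x)\qquad\text{if }N\to\infty\text{ and }(2N)^{2/3}(1-a)\to x .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tw}]
By Theorem~\ref{main}, $T_{A_{2N}}$ and $T_{A_{2N-1}}$ have the laws of $2H_N^2$ and $2M_N^2$. Since
$$2\big(\sqrt{2N}+2^{-11/6}N^{-1/6}x\big)^2=4N+(4N)^{1/3}x+o(1),$$
the limit in type $A$ follows.

In type $B_r$, the roots are $\pm\sqrt2\,e_i$ and $\sqrt2(\pm e_i\pm e_j)$, and $\rho^\vee=(r,\ldots,1)/\sqrt2$. So $\Gamma$ consists of the vectors $\xi/\sqrt2$ with $\xi_i\in\Z+(r+1-i)/2$. There are $\lfloor r/2\rfloor$ integer coordinates and $\lceil r/2\rceil$ half-integer coordinates. The roots of even height are the short roots indexed by an integer coordinate, and the long roots indexed by two coordinates of the same kind. Hence the series in Theorem~\ref{series} is the product of \eqref{HN} with $N=\lfloor r/2\rfloor$ and \eqref{MN} with $N=\lceil r/2\rceil$. Fixing the constant by letting $t\to\infty$, we get
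$$\P(T_{B_r}\le t)=\P(T_{A_r}\le t)\,\P(T_{A_{r-1}}\le t).$$
This proves both statements about type $B$.

In type $C_r$, the roots are $\pm2e_i$ and $\pm e_i\pm e_j$. We have $\rho^\vee=(r-\frac12,\ldots,\frac12)$ and $\Xi=\Z^r\cup(\Z+\frac12)^r$. After changing the sign of every other coordinate, $\Gamma$ becomes $(\Z+\frac14)^r\cup(\Z-\frac14)^r$ and $R_0$ becomes $\{e_i-e_j:i\ne j\}$. The two cosets contribute equally. Comparing with a Riemann sum as $t\to\infty$ to fix the constant, we see that $\P(T_{C_r}\le t)$ is the ratio in \eqref{gue}, with $N=r$, $\kappa=\frac14$ and $a=4r/t$. If $t=4r+2^{4/3}r^{1/3}x$, then $(2r)^{2/3}(1-a)\to x$, as required.

In type $D_r$, realise the matrices which define $x_n$ as the upper left corners of a single matrix, and do the same for $\tilde x_n$. Then $x_n\le x_{n+1}$ and $\tilde x_n\le\tilde x_{n+1}$ at all times. By Theorem~\ref{main},
$$\P(T_{C_r}\le t)\le\P(T_{D_r}\le t)\le\P(T_{C_{r-1}}\le t),$$
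and the limit follows from that in type $C$.
\end{proof}

\end{document}
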